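# The integral weight filtration on log crystalline cohomology: cup products and log smooth schemes of Cartier type

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a proper simple normal crossing log scheme over a family of log points, Nakkajima constructed a multiplicative filtered complex $(H_{\rm zar},P)$. Under a finiteness assumption on the base, he showed that it gives the same weight filtration as the $p$-adic Steenbrink complex after inverting $p$. We prove that the Steenbrink complex is a filtered direct summand of $(H_{\rm zar},P)$ and that the complement disappears at $E_2$. Hence the two filtrations coincide integrally, and the Steenbrink filtration is compatible with the cup product. This holds over any base, with coefficients, and without properness.

We then extend the integral weight filtration to all saturated log smooth schemes over a family of log points. It is multiplicative, functorial for all morphisms, and invariant under log blow-ups and ramified base change. We also prove a Künneth formula and, in the proper vertical case over $W_n$, a filtered Poincaré duality.

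**Contents**

§1. Introduction
§2. Weight equivalences
§3. Filtered Čech–de Rham complexes
§4. Coincidence of the integral weight filtrations
§5. Invariance under toric subdivisions
§6. Weight filtrations of saturated log smooth schemes
§7. Integral filtered Poincaré duality

## 1. Introduction

In this paper we study the weight filtration on log crystalline cohomology without ignoring torsion.

We begin with the complex case. Steenbrink's complex [St] computes the weight filtration of a limit mixed Hodge structure, but the wedge product does not define a product on it. Fujisawa [F] mapped it to a larger complex which has a product, and compared the two by mixed Hodge theory. The corresponding complexes in characteristic $p$ are due to Mokrane [M] and Kim–Hain [KH] over a perfect field, and to Nakkajima [N1], [N2] in families.

Let $(S,\mathcal I,\gamma)$ be a PD-family of log points. Thus $M_S$ is locally $\mathbb Nt\oplus\mathcal O_S^*$, and $t$ maps to $0\in\mathcal O_S$. Either $p$ is nilpotent on $S$, or $S$ is a $p$-adic formal scheme. Let $S_0\subset S$ be defined by $\mathcal I$, and assume that $p$ is nilpotent on $S_0$. We write $\mathring Y$ for the underlying scheme of a log scheme $Y$. Let $f\colon X\to S_0$ be log smooth. Let $E$ be a flat quasi-coherent crystal on $\mathring X/\mathring S$, and denote its inverse image on the log crystalline site by $E$ again.

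If $X$ is an SNCL (simple normal crossing log) scheme, the $p$-adic Steenbrink complex $(A_{\rm zar}(X/S,E),P)$ of [N1] defines
$$P_{k+q}R^qf_{X/S*}(E):={\rm Im}\big(R^qf_*P_kA_{\rm zar}(X/S,E)\to R^qf_{X/S*}(E)\big).\tag{1.0.1}$$
The motivating problem of [N2], stated there as (1.1.6) for the trivial crystal, is whether
$$P_kR^qf_{X/S*}(E)\cup P_{k'}R^{q'}f_{X/S*}(E')\subset P_{k+k'}R^{q+q'}f_{X/S*}(E\otimes E').\tag{1.0.2}$$

**Theorem 1.1 (Nakkajima [N2, (1.3), (1.5), (1.6)]).** *Let $X/S_0$ be a proper SNCL scheme and let $E=\mathcal O$. There is a filtered complex $(H_{\rm zar}(X/S),P)$ with a filtered product which lifts the cup product. There is a filtered morphism $\psi\colon(A_{\rm zar},P)\to(H_{\rm zar},P)$ whose underlying morphism is an isomorphism. Let $P'$ be the filtration induced on cohomology by $H_{\rm zar}$. If $\mathring S$ is topologically of finite type over a complete discrete valuation ring of mixed characteristics with perfect residue field, then $P\otimes\mathbb Q=P'\otimes\mathbb Q$.*

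The last assertion is proved by using the eigenvalues of Frobenius, which give no information on torsion. Both the equality $P=P'$ and (1.0.2) are left open in [N2]. Our first result settles them at the level of complexes. We fix the signs of $\psi$ in §4.

**Theorem 1.2 (Splitting of the Hirsch complex).** *Let $X/S_0$ be any SNCL scheme and let $E$ be as above. Then $\psi$ extends to an isomorphism*
$$(A_{\rm zar}(X/S,E),P)\oplus(N,P)\xrightarrow{\ \sim\ }(H_{\rm zar}(X/S,E),P)$$
*in the filtered derived category, where every $P_kN\to P_{k+1}N$ is zero in the derived category.*

**Corollary 1.3.**

1. *$P=P'$ on $R^qf_{X/S*}(E)$, and the two weight spectral sequences are isomorphic from $E_2$ on.*
2. *The cup product lifts to a filtered morphism*
$$(A_{\rm zar}(X/S,E),P)\otimes^L(A_{\rm zar}(X/S,E'),P)\to(A_{\rm zar}(X/S,E\otimes E'),P).$$
*In particular (1.0.2) holds.*

One cannot replace $E_2$ by $E_1$, because $H_{\rm zar}(X/S)$ has infinitely many nonzero graded pieces.

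The class of SNCL schemes is stable neither under products nor under ramified base change. The natural class in Hyodo–Kato theory is that of saturated log smooth schemes. In characteristic $p$ these are the log smooth schemes of Cartier type [T2]. Our main result covers this whole class, including self-intersecting components and horizontal log structures.

A *weight equivalence* is a filtered morphism which induces an isomorphism on $E_2$ for every cohomological functor (see (2.1)). When $M_S$ has a generator $t$, we denote by $S_e$ the base obtained by adjoining $t^{1/e}$ to $M_S$.

**Theorem 1.4 (Existence of the integral weight filtration).** *Let $X/S_0$ be log smooth and saturated. There is a canonical filtration*
$$0=P_{-1}\subset P_0\subset\cdots\subset P_{2q}=R^qf_{X/S*}(E).$$
*Given a generator $t$ of $M_S$, it is induced by a finitely filtered complex $(C(X/S,E),P)$ which is unique up to weight equivalence. The graded pieces of this complex are finite sums of shifted crystalline complexes of smooth $\mathring S_0$-schemes proper over $\mathring X$. Moreover the following hold.*

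1. *If $X$ is an SNCL scheme, then $P$ is the filtration (1.0.1).*
2. *The pull-back by any morphism $Y\to X$ of such log schemes, over any morphism of bases, preserves $P$.*
3. *The inclusion (1.0.2) holds.*
4. *$P$ is unchanged by the base change $S_e\to S$, and by any sequence of log blow-ups $X'\to X$ with $X'/S_0$ saturated.*
5. *The external product*
$$Rf_{1*}C(X_1/S,E_1)\otimes^L_{\mathcal O_S}Rf_{2*}C(X_2/S,E_2)\to Rf_*C(X_1\times_{S_0}X_2/S,E_1\boxtimes E_2)$$
*is a weight equivalence. (The tensor product is completed if $S$ is formal.)*
6. *If $\mathring S={\rm Spf}\,W(\kappa)$ and $\mathcal I=(p)$ for a finite field $\kappa$, if $X$ is proper and if $E=\mathcal O$, then ${\rm gr}^P_k\otimes\mathbb Q$ is pure of weight $k$.*

The assumption that $X/S_0$ is saturated cannot be dropped. For $m>1$ prime to $p$, the scheme ${\rm Spec}\,\kappa[x]/(x^m)$ with $t=x^m$ is proper and log étale. Its cohomology is $W[x]/(x^m)$, and a power of Frobenius kills $x$. So no filtration satisfies (6).

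Finally we obtain an integral counterpart of the filtered duality [N2, (1.12)].

**Theorem 1.5 (Integral filtered duality).** *Let $\mathring S={\rm Spec}\,W_n(\kappa)$ and $\mathcal I=(p)$ for a perfect field $\kappa$. Let $X/S_0$ be proper, log smooth, saturated and vertical, of pure dimension $d$. Set $H^q:=H^q_{\rm crys}(X/S)$. Under the pairing given by the cup product and the trace, $P_kH^q$ and $P_{2d-k-1}H^{2d-q}$ are exact annihilators of each other.*

We now describe the relations with preceding results. The idea that integral weight spectral sequences become canonical at $E_2$ is due to Gillet and Soulé [GS]; see also [Bo]. Annala and Pstrągowski [AP] proved such an invariance, without inverting $p$, for projective smooth schemes with a normal crossing divisor. The filtration we put on Čech complexes is Deligne's diagonal filtration [D]. For SNCL schemes, the complex underlying $C$ appears in [GK] and [N2, §6]. The formula for $\psi$ is Fujisawa's, and §7 is close to his calculation of the pairing over $\mathbb C$ in [F]. The unfiltered duality is due to Tsuji [T1].

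The new ingredients are two cancellation arguments over $\mathbb Z$, namely (4.2) and (5.2). They take the place of purity. We do not claim that the integral spectral sequence degenerates, and we prove nothing about the log hard Lefschetz conjecture [N2, (1.8)].

**Conventions.** Log schemes and their fiber products are fine and saturated, with log structures in the étale topology. The schemes $\mathring S$ and $\mathring X$ are quasi-compact and quasi-separated. In the proofs we assume that $p$ is nilpotent on $S$. All morphisms constructed below commute with reduction modulo $p^n$. Hence, for formal $S$, the same proofs apply in the topos of projective systems, and one then applies $R\varprojlim$ to each $P_k$.

## 2. Weight equivalences

In this section we collect the homological algebra that we need.

Let $D$ be the derived category of modules on a ringed topos. Filtrations $P$ are increasing and exhaustive, with $P_k=0$ for $k\ll0$. We regard the filtered derived category as a full subcategory of the derived category of towers $\cdots\to M_k\to M_{k+1}\to\cdots$. A cohomological functor $F\colon D\to({\rm Ab})$ and its shifts attach to a filtered complex $M$ a spectral sequence with terms
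$$E^F_r(M)_k={\rm Im}\big(F(P_kM/P_{k-r}M)\to F(P_{k+r-1}M/P_{k-1}M)\big).\tag{2.0.1}$$

**Definition 2.1.** A filtered morphism $g\colon M\to M'$ is a *weight equivalence* if $E_2^F(g)$ is an isomorphism for every $F$. It is *gr-split* if every ${\rm gr}^P_kg$ has a left inverse in $D$. A filtered complex $N$ is *negligible* if every $P_kN\to P_{k+1}N$ is zero in $D$.

Derived direct images preserve these notions. A weight equivalence of finitely filtered complexes induces a filtered isomorphism on the abutments. We also use the following evident rule:
$$\text{if }g_2g_1\text{ and }g_3g_2\text{ are weight equivalences, then so is }g_1.\tag{2.1.1}$$

**Lemma 2.2.**

1. *$N$ is negligible if and only if $E_2^F(N)=0$ for every $F$.*
2. *A gr-split morphism $g\colon M\to M'$ is a weight equivalence if and only if its cone $N$ is negligible. In this case $g$ extends to an isomorphism $M\oplus N\simeq M'$.*
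3. *Let $g$ be a map of filtered complexes which preserves second filtrations ${\rm Fil}$. Assume that, on each ${\rm gr}^P_k$, the filtration ${\rm Fil}$ is finite and splits as a filtration of complexes. If ${\rm gr}^{\rm Fil}g$ is a weight equivalence, then so is $g$.*
4. *If filtered maps satisfy $g-g'=dh+hd$ with $h(P_k)\subset P_{k+1}$ for all $k$, then they agree on $E^F_r$ for $r\ge2$.*

*Proof.* (1) The derived exact couple gives long exact sequences relating $E_2^F(N)$ to the groups ${\rm Im}(F(P_kN)\to F(P_{k+1}N))$. These groups vanish for $k\ll0$. By induction on $k$, they all vanish if and only if $E_2^F(N)=0$. Now take $F={\rm Hom}(P_kN,-)$.

(2) The sequence of complexes $0\to E_1^F(M)\to E_1^F(M')\to E_1^F(N)\to0$ is exact. With (1), this proves the first assertion.

For $K\in D$, let $Z_k(K)$ be the tower with $K$ at the place $k$ and $0$ elsewhere. On modules, $Z_k$ is exact and left adjoint to $M\mapsto{\rm Ker}(M_k\to M_{k+1})$. Hence the functor ${\rm gr}_{k+1}$ gives a bijection
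$${\rm Hom}(Z_k(K),M)\xrightarrow{\ \sim\ }{\rm Hom}_D(K[1],{\rm gr}_{k+1}M).\tag{2.2.1}$$
If $N$ is negligible, the boundary ${\rm gr}_{k+1}N\to P_kN[1]$ has a section. By (2.2.1) we get a morphism $Z_k(P_kN)\to N$ which is the identity at the place $k$. Thus $N\simeq\bigoplus_kZ_k(P_kN)$. The connecting morphism $N\to M[1]$ vanishes on the graded pieces, since $g$ is gr-split. By (2.2.1) it is zero.

(3) The filtration ${\rm Fil}$ induces a termwise finite filtration on the complex $E_1^F$. Its graded pieces are the complexes $E_1^F({\rm gr}^{\rm Fil})$.

(4) The map $P_kM/P_{k-2}M\to P_{k+1}M'/P_{k-1}M'$ induced by $g-g'$ is homotopic to zero. Apply (2.0.1). ∎

## 3. Filtered Čech–de Rham complexes

In this section we construct a multiplicative filtered complex for a class of log schemes which contains the SNCL schemes and is stable under products and ramified base change.

By an *embedding system* of a log smooth $X/S_0$ we mean the Čech nerve $X_\bullet$ of an étale covering, together with a simplicial exact PD-thickening $X_\bullet\subset\mathfrak D_\bullet$ over $S$. We require each $\mathfrak D_n$ to be, étale locally, a PD-polynomial algebra $\mathcal X\langle z_1,\dots,z_c\rangle$ over a log smooth lift $\mathcal X$. The usual log PD-envelopes have this form ([K, §6], [HK, §2]). Any two embedding systems are dominated by a third, and any morphism extends to suitable embedding systems.

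Let $\omega$ be the log de Rham complex of $\mathfrak D_\bullet/S$ with coefficients in $E$. Forms are always subject to $dz^{[m]}=z^{[m-1]}dz$. The derived direct image of $\omega$ to $X_{\rm zar}$ is $Ru_{X/S*}(E)$. All our constructions are natural in $\mathfrak D_\bullet$. We therefore omit from the notation the simplicial index and the derived direct images to $X_{\rm zar}$, which we compute by Godement resolutions.

Let $Z\to\mathring X$ be a morphism with $Z$ smooth over $\mathring S_0$. Let $\mathfrak Z$ be an embedding system of $Z$ over $\mathring S$, and let $\Omega_Z$ be its de Rham complex with coefficients in $E$. A *boundary* is a finite family $B$ of line bundles with sections $s_b$ on $\mathfrak Z$. Some of the $s_b$ are zero, and the others define a relative simple normal crossing divisor, locally pulled back from the smooth lift.

Let $\Omega_Z(B)$ be the de Rham complex of the associated log structure. Locally it is obtained from the usual log de Rham complex of the divisor by freely adjoining one closed $1$-form for each zero section. Denote the local logarithmic forms by $\epsilon_b$ $(b\in B)$, and their products by $\epsilon_J$ $(J\subset B)$. Set $P_k\Omega_Z(B):=\sum_{|J|\le k}\epsilon_J\Omega_Z$. This is spanned by the products of ordinary forms with at most $k$ logarithmic $1$-forms. So $P$ is multiplicative and is preserved by pull-backs.

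Let $Z_J$ be the common zero locus of the $s_b$ for $b\in J$. The Poincaré residue gives
$${\rm gr}^P_k\Omega_Z(B)=\bigoplus_{|J|=k}\epsilon_J\Omega_{Z_J}\tag{3.0.1}$$
(cf. [N2, (5.9)]). If we count only the factors from a subfamily $B_0$, we obtain in the same way a filtration with associated graded complex
$$\bigoplus_{J\subset B_0}\epsilon_J\Omega_{Z_J}(B\setminus B_0).\tag{3.0.2}$$

**Definition 3.1.** A *frame* of $X$ consists of a sharp fs monoid $Q$, a homomorphism $Q\to\Gamma(X,\overline M_X)$ which locally lifts to a chart, and an element $t\in Q$ lifting the generator of $\overline M_S$. Set
$$\Pi:=\{n\in{\rm Hom}(Q,\mathbb R_{\ge0})\mid n(t)=1\},\qquad L:=Q^{\rm gp}/\mathbb Zt.$$
The frame is *simple* if the vertices of $\Pi$ are lattice points and the tangent cone at each vertex is generated by a basis of $L^\vee$. We call $X$ *simple* if it is log smooth and has a simple frame.

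An SNCL scheme with smooth components indexed by $\Lambda$ is simple, with $Q=\mathbb N^\Lambda$ and $\Pi$ the standard simplex. Products of log schemes correspond to products of polyhedra. The base change to $S_e$ replaces $\Pi$ by $e\Pi$.

Let $X$ be simple. For a nonempty face $\sigma$ of $\Pi$, let $Q_\sigma$ be the face of $Q$ vanishing on $\sigma$. It is freely generated by a part of a basis of the lattice $L$. Since the vertices $a$ of $\Pi$ are lattice points, $Q\setminus(t+Q)=\bigcup_aQ_a$. Hence $V:={\rm Spec}\,\mathbb Z[Q]/(t)$ is the union of the affine spaces $V_\sigma:={\rm Spec}\,\mathbb Z[Q_\sigma]$.

Set $T:={\rm Hom}(L,\mathbb G_m)$. A local generator of $M_S$ gives a morphism $\mathfrak D\to[V/T]$. The log smoothness of a lift $\mathcal X$ means that $\mathcal X\to[V/T]\times\mathring S$ is smooth [Ol]. The inverse images $X_\sigma$ and $\mathfrak D_\sigma$ of $V_\sigma$ do not depend on the generator, and $X_\sigma$ is smooth over $\mathring S_0$. We have
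$$\omega_\sigma:=\omega\otimes\mathcal O_{\mathfrak D_\sigma}=\Omega_{X_\sigma}(B),$$
where $B$ is given by a basis of $L$ extending the basis of $Q_\sigma$.

Order the vertices of $\Pi$. For a nonempty set $I$ of vertices, $X_I:=\bigcap_{a\in I}X_a$ equals $X_\sigma$, where $\sigma$ is the smallest face containing $I$. Set $\omega_I:=\omega_\sigma$. Let $C(X/S,E)$ be the total complex of the ordered Čech complex of the $\omega_I$, and set
$$P_kC(X/S,E):=\bigoplus_IP_{k+|I|-1}\,\omega_I[1-|I|].\tag{3.1.1}$$

**Proposition 3.2.** *For simple log schemes the following hold.*

1. *The augmentation $Ru_{X/S*}(E)\to C(X/S,E)$ is an isomorphism. The filtration $P$ is finite, and $(C,P)$ is independent of the embedding system.*
2. *The cup product lifts to a filtered product on $(C,P)$.*
3. *A morphism $g\colon Y\to X$ over a morphism of bases induces a filtered morphism $C(X/S,E)\to Rg_*C(Y/S',g^*E)$ lifting the pull-back. On $E_r^F$ $(r\ge2)$, these morphisms are independent of choices and are transitive.*
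4. *The Künneth formula (1.4) (5) holds.*

*Proof.* (1) The augmented Čech complex of $\mathcal O_V$ for the covering $\{V_a\}$ is graded by $Q\setminus(t+Q)$. In degree $m$ it is the augmented cochain complex of the simplex $\{a\mid m\in Q_a\}$. So it is a bounded exact complex of free $\mathbb Z$-modules. It stays exact on $\mathfrak D$ by flatness, which proves the first assertion. By (3.0.1), ${\rm gr}^PC$ is a finite sum of shifted crystalline complexes of strata. This proves the other two assertions.

(2) Combine the wedge product with the Alexander–Whitney formula.

For (3) and (4), we use the standard homotopies of Čech theory: between the ordered and the full Čech complexes, between two refinement maps, and in the Eilenberg–Zilber theorem. Each is a sum of restriction maps which lowers the Čech degree by one. So it sends $P_k$ into $P_{k+1}$, and (2.2) (4) applies.

(3) Let $Q'$ be the frame of $Y$, let $b$ be a vertex, and let $y$ be a geometric point of $Y_b$. Consider the elements of $Q$ whose image in $\overline M_{Y,y}$ lies in the image of $Q'_b$. They form a face of $Q$ which does not contain $t$, and this face is therefore contained in some $Q_a$.

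This face is locally constant in $y\in Y_b$. So we can split each $Y_b$ into finitely many open and closed pieces, each of which maps into some $X_a$. The same holds for the thickenings. The splitting does not change the ordered Čech complex of $Y$. We thus obtain a refinement map, which is filtered. Any two refinement maps are related by a homotopy as above.

(4) The strata of $X_1\times X_2$ are products of strata. For each pair of strata, the external product is a filtered isomorphism. This follows from (3.0.1) and the crystalline Künneth formula for smooth schemes [B, V §4]. The full Čech complex of the product covering is the diagonal of the bicosimplicial Čech complex. Apply the Eilenberg–Zilber theorem. ∎

Applying (3) to the identity of $X$, we see that $(C,P)$ is independent of the frame up to weight equivalence.

## 4. Coincidence of the integral weight filtrations

In this section we prove (1.2) and (1.3). Let $X$ be an SNCL scheme with smooth components $X_i$ $(i\in\Lambda)$.

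Let $\tilde\omega=\tilde\omega_\emptyset$ be the log de Rham complex of $\mathfrak D$ over $\mathring S$ with coefficients in $E$. It is filtered by the number of log poles. For $I\ne\emptyset$, its restriction to $\mathfrak D_I$ is $\tilde\omega_I=\Omega_{X_I}(\Lambda)$. Set $\theta:=d\log t$. Then $\theta=\sum_i\epsilon_i$ in a chart, and $\omega_I=\tilde\omega_I/\theta\tilde\omega_I$. For $k\ge1$ we have ${\rm gr}^P_k\tilde\omega=\bigoplus_{|J|=k}\epsilon_J\Omega_{X_J}$ ([N2, (5.5)]).

Let $\iota_i\colon\tilde\omega_I\to\tilde\omega_{I\cup\{i\}}$ be the residue along $X_i$. It is the contraction which sends $\epsilon_i$ to $1$ and kills the other $\epsilon_j$ and all ordinary forms, followed by restriction. It is independent of the chart. The connection $\nabla$ of $E$ has no log poles, so $\iota_i$ anticommutes with $\nabla$. Moreover $\iota_i\theta+\theta\iota_i$ is the restriction map.

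Introduce odd variables $\xi_i$ of degree one. Multiplication by $\xi_i$ includes restriction to $\mathfrak D_i$. Then $\delta:=\sum_i\xi_i$ is the Čech differential. We use Koszul signs throughout.

Set $\Gamma:=\mathbb Z[v^{\pm1}]/v^{-1}\mathbb Z[v^{-1}]$. We identify $\Gamma$ additively with the PD-polynomial algebra $\mathbb Z\langle u\rangle$ by $v^m\mapsto u^{[m]}$. Then $v^{-1}$ acts as $d/du$. Up to signs on the summands, the complexes $A=A_{\rm zar}$ and $H=H_{\rm zar}$ of [N2], and our complex $C$, are
$$\begin{aligned}
A[-1]&=\bigoplus_{j\ge0}v^{-j-1}\,\tilde\omega/P_j\tilde\omega,&d&=\nabla+v^{-1}\theta,\\
H[-1]&=\bigoplus_{I\ne\emptyset}\xi_I\,\tilde\omega_I\otimes\Gamma,&d&=\nabla+v^{-1}\theta+\delta,\\
C[-1]&=\bigoplus_{I\ne\emptyset}\xi_I\,\omega_I,&d&=\nabla+\delta.
\end{aligned}$$
In all three, $P$ is defined by giving $\xi_I\epsilon_Jv^m$ the weight
$$|J|+2m-|I|+1.\tag{4.0.1}$$
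Let $\varpi\colon H\to C$ be the map which kills $\theta$ and the $v^m$ with $m>0$. The identifications with $Ru_{X/S*}(E)$ are induced by $v^{-1}\theta\colon\omega\to A$, by $\delta\colon\omega\to C$, and by $\varpi$ ([N2, (6.14)]).

**Lemma 4.1.** *The morphism $\varpi$ is a weight equivalence.*

*Proof.* By (2.2) (3) for the filtration by Čech degree, it suffices to treat $\tilde\omega_I\otimes\Gamma\to\omega_I$. Choose $i\in I$. Then $s(\eta):=\iota_i(\theta\eta)$ is a filtered section of complexes. Set $h(v^m\eta):=v^{m+1}\iota_i\eta$ for $m\ge0$. We have $1-s\varpi=dh+hd$ and $h(P_k)\subset P_{k+1}$. Apply (2.2) (4). ∎

The even operators $\xi_i\iota_i$ act on $\bigoplus_{I\subset\Lambda}\xi_I\tilde\omega_I[v^{\pm1}]$. They commute with each other, with $\nabla$ and with the $\xi_j$. They satisfy $[\xi_i\iota_i,\theta]=\xi_i$. Hence
$$\Psi:=\prod_i(1+v\xi_i\iota_i)\quad\text{satisfies}\quad\Psi\circ(\nabla+v^{-1}\theta)=(\nabla+v^{-1}\theta+\delta)\circ\Psi.$$
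Restrict $\Psi$ to $v^{-1}\tilde\omega[v^{-1}]$ and reduce modulo the negative powers of $v$. The result kills $v^{-j-1}P_j\tilde\omega$. So we obtain a morphism of complexes
$$\psi\colon A\to H,\qquad\psi(v^{-j-1}\eta)=\sum_{|I|\ge j+1}v^{|I|-j-1}\prod_{i\in I}(\xi_i\iota_i)\,\eta.\tag{4.1.1}$$
This is Fujisawa's formula (cf. [N2, (17.2.5)]). The morphism $\psi$ is filtered by (4.0.1). We have $\varpi\psi(v^{-1}\theta\eta)=\delta\eta$, so $\psi$ respects the identifications with $Ru_{X/S*}(E)$.

**Proposition 4.2.** *The morphism $\psi$ is a gr-split weight equivalence.*

*Proof.* Up to a common shift, ${\rm gr}^PH$ and ${\rm gr}^PA$ are the direct sums of the complexes
$$\xi_I\epsilon_Jv^m\,\Omega_{X_{I\cup J}}\quad(I\ne\emptyset,\ m\ge0)\qquad\text{and}\qquad\epsilon_Jv^{-j-1}\,\Omega_{X_J}\quad(0\le j<|J|),$$
respectively, with the differential $\nabla$.

Define a second filtration on $A$ and $H$ by giving $\xi_I\epsilon_Jv^m$ the index $|J|+m$. It is preserved by $d$ and by $\psi$. Its associated graded complexes have the same summands as above, and $\theta$ acts on them as $\sum_i\epsilon_i$. On these complexes, $\psi$ preserves the set $K:=I\cup J$, and $d$ can only enlarge it. Filter them further by $|K|$.

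Both filtrations are finite and split on each ${\rm gr}^P_k$. We apply (2.2) (3) twice. It remains to treat, for each $K\ne\emptyset$, the map
$$\psi_K\otimes{\rm id}\colon A_K\otimes\Omega_{X_K}\to H_K\otimes\Omega_{X_K}.$$
Here $A_K=\bigoplus_{0\le j<|K|}\mathbb Z\,\epsilon_Kv^{-j-1}$ has the zero differential. The complex $H_K$ has the basis $\xi_I\epsilon_Jv^m$ with $I\ne\emptyset$, $I\cup J=K$ and $m\ge0$. Its differential is multiplication by $\sum_{i\in K}\zeta_i$, where $\zeta_i:=\xi_i+v^{-1}\epsilon_i$.

Allowing $I=\emptyset$ gives an exact sequence of complexes
$$0\to H_K\to\Big(\bigotimes_{i\in K}U_i\Big)\otimes\Gamma\to\epsilon_K\Gamma\to0.$$
The tensor products are taken over $R:=\mathbb Z[v^{-1}]$, and $U_i:=R\xi_i\oplus R\epsilon_i\oplus R\xi_i\epsilon_i$ has the differential $\zeta_i$. The complex $U_i$ is the direct sum of $R\zeta_i$ and the contractible complex $R\epsilon_i\xrightarrow{\sim}R\zeta_i\epsilon_i$. So the middle term has the cohomology $\zeta_K\Gamma$, where $\zeta_K:=\prod_{i\in K}\zeta_i$.

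The map from this cohomology to $\epsilon_K\Gamma$ sends $\zeta_Kv^m$ to $\epsilon_Kv^{m-|K|}$, and hence it is surjective. Therefore the cohomology of $H_K$ has the basis $\zeta_Kv^m$ $(0\le m<|K|)$.

The operator $1+v\xi_i\iota_i$ substitutes $\epsilon_i+v\xi_i=v\zeta_i$ for $\epsilon_i$. Consequently
$$\psi_K(\epsilon_Kv^{-j-1})=\zeta_Kv^{|K|-j-1},$$
and $\psi_K$ is a quasi-isomorphism. Taking the coefficients of $\xi_Kv^m$ $(0\le m<|K|)$ gives a left inverse of $\psi_K$ on the underlying graded groups. This also shows that ${\rm gr}^P\psi$ has a left inverse.

The cokernel of $\psi_K$ is an acyclic complex of free abelian groups. It is bigraded by degree and weight, and its differential has bidegree $(1,-1)$. So it has a contraction of bidegree $(-1,1)$. Its tensor product with $\Omega_{X_K}$ is therefore negligible. Apply (2.2) (2). ∎

*Proof of (1.2) and (1.3).* Theorem (1.2) follows from (4.2) and (2.2) (2). The complex $N$ is acyclic and $E_2^F(N)=0$, which gives (1.3) (1). Let $\rho\colon(H,P)\to(A,P)$ be a left inverse of $\psi$. Its underlying morphism is $\psi^{-1}$. Using the filtered product on $H$ ([N2, §11]), we obtain the product $\rho\circ\cup\circ(\psi\otimes\psi)$ required in (1.3) (2). ∎

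By (4.1) and (4.2), the composite
$$\phi:=\varpi\psi\colon(A,P)\to(C,P)\tag{4.2.1}$$
is a weight equivalence. Thus one obtains a multiplicative weight-filtered complex even without the Hirsch extension.

## 5. Invariance under toric subdivisions

In this section we show that toric subdivisions do not change $(C,P)$ up to weight equivalence. Fix a generator $t$ of $M_S$, and let $X$ have a simple frame $Q$.

A *unimodular subdivision* $\Pi'$ of $\Pi$ is the slice at $t=1$ of a regular fan which subdivides ${\rm Hom}(Q,\mathbb R_{\ge0})$ and whose primitive ray generators $n$ satisfy $n(t)\in\{0,1\}$. Pulling back the associated toric morphism gives $X'\to X$ and an embedding system $\mathfrak D'\to\mathfrak D$. The rays of the fan give a simple frame of $X'$, whose vertices are those of $\Pi'$.

**Theorem 5.1.** *The morphism $(C(X/S,E),P)\to(C(X'/S,E),P)$ is a weight equivalence on $X$.*

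We first treat one stratum at a time. Let $\sigma$ be a face of $\Pi$, and let ${\rm Tan}_\sigma\subset L^\vee_{\mathbb R}$ be the tangent cone of $\Pi$ along $\sigma$. A *fan over $\sigma$* is a finite decomposition $\Delta$ of ${\rm Tan}_\sigma$ into rational cones with a common lineality space $\ell$, such that $\Delta/\ell$ is a regular fan.

The torus $T$ acts on the smooth toric variety $V_\Delta$ of $\Delta/\ell$, and there is a proper equivariant morphism $V_\Delta\to V_\sigma$. Let $X_\Delta$ and $\mathfrak D_\Delta$ be the base changes of $X$ and $\mathfrak D$ by $[V_\Delta/T]\to[V/T]$. The scheme $X_\Delta$ is smooth over $\mathring S_0$.

Choose $\chi_1,\dots,\chi_s\in L$ which restrict to a basis of the dual of $\ell\cap L^\vee$. The toric divisors, together with the zero sections of the line bundles of the $\chi_j$, form a boundary $B$. Set $\omega_\Delta:=\Omega_{X_\Delta}(B)$. In a chart, its module of $1$-forms is
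$$\big(\Omega^1_{\mathfrak D_\Delta}\oplus(\mathcal O\otimes L)\big)\big/\big(dx^\chi-x^\chi\otimes\chi\big),$$
where $x^\chi$ runs through the characters which are regular on the given affine piece of $V_\Delta$. This description shows that $\omega_\Delta$ is independent of the $\chi_j$ and is functorial in $\Delta$. It also shows that the terms of $\omega_\Delta$ are the inverse images of those of $\omega$. For the fan consisting of the faces of ${\rm Tan}_\sigma$, we recover $\omega_\sigma$.

**Lemma 5.2.** *If a fan $\Delta'$ over $\sigma$ refines a fan $\Delta$ over $\sigma$, then $(\omega_\Delta,P)\to(\omega_{\Delta'},P)$ is a weight equivalence on $X$.*

*Proof.* **Step 1: reduction to two operations.** Consider the following refinements.

- (a) Cut every cone by the hyperplane $\chi_1=0$. Then $X_{\Delta'}$ is a $\mathbb P^1$-bundle over $X_\Delta$. The member $\chi_1$ of $B$ is replaced by the sections $0$ and $\infty$.
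- (b) Take the star subdivision of a two-dimensional cone of $\Delta/\ell$. Then $X_{\Delta'}$ is the blow-up of the intersection of two boundary divisors.

We use the following theorem of De Concini and Procesi [DP, §2]: every subdivision of a regular fan is refined by one obtained from that fan by finitely many star subdivisions of two-dimensional cones. By applying (a) until $\ell=0$, and then (b), we find a refinement $\Delta''$ of $\Delta'$ which is obtained from $\Delta$ by these operations. In the same way we find a refinement of $\Delta''$ obtained from $\Delta'$ by these operations. By (2.1.1), it suffices to treat (a) and (b).

**Step 2: removal of the unchanged part of the boundary.** Let $B_0$ be $B\setminus\{\chi_1\}$ in case (a), and the complement of the two divisors in case (b). The family $B_0$ pulls back to a part of the new boundary. Filter both complexes by the number of factors from $B_0$. By (3.0.1), (3.0.2) and (2.2) (3), we may restrict to the intersections of members of $B_0$ and delete $B_0$.

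We are left with a morphism $\pi\colon Z'\to Z$ of type (a) or (b), and a filtered morphism $g\colon M\to M'$. The logarithmic forms on $Z'$ are the inverse images of those on $Z$, and $R\pi_*\mathcal O=\mathcal O$. So the cone $N$ of $g$ is acyclic. By (2.2) (2), it suffices to show that $g$ is gr-split and that $N$ is negligible.

**Step 3: case (a).** Only ${\rm gr}_0$ and ${\rm gr}_1$ occur. The restriction to the section $0$ is a left inverse of ${\rm gr}_0g$. The residue along this section is a left inverse of ${\rm gr}_1g$. We have $P_kN=0$ for $k\neq0$, so $N$ is negligible.

**Step 4: case (b).** Let $Z_1,Z_2$ be the two divisors, $Z_{12}$ their intersection, and $Z'_0$ the exceptional divisor. The strict transform $Z'_i$ maps isomorphically to $Z_i$, and $Z'_0\cap Z'_1$ maps isomorphically to $Z_{12}$. The projections to these summands show that ${\rm gr}_1g$ and ${\rm gr}_2g$ have left inverses.

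Now consider
$$\epsilon_0\Omega_{Z_{12}}\xrightarrow{\ \pi^*\ }{\rm gr}_1M'\longrightarrow{\rm gr}_0M'[1]\longrightarrow{\rm gr}_0N[1].\tag{5.2.1}$$
This composite is an isomorphism by the blow-up formula. Indeed, it suffices to check this for forms of each degree $q$. There we have $\pi_*\Omega^q_{Z'}=\Omega^q_Z$, the boundary of the residue sequence identifies $\Omega^{q-1}_{Z_{12}}$ with $R^1\pi_*\Omega^q_{Z'}$, and the higher direct images vanish. These statements are local and $\mathcal O$-linear. They follow by base change from the blow-up of the origin in $\mathbb A^2_{\mathbb Z}$, where all sheaves involved are flat over $\mathbb Z$.

By (5.2.1), the map ${\rm gr}_0M'\to{\rm gr}_0N$ has a section, so ${\rm gr}_0g$ has a left inverse. The composite (5.2.1) also factors through the boundary ${\rm gr}_1N\to P_0N[1]$. So this boundary has a section, and $P_0N\to P_1N$ is zero. Since $P_kN=0$ for $k\ne0,1$, the cone is negligible. ∎

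*Proof of (5.1).* Let $\tau$ be a cell of $\Pi'$, and let $\sigma$ be the smallest face of $\Pi$ containing it. The tangent cones along $\tau$ of the cells containing $\tau$ form a fan $\Delta_\tau$ over $\sigma$. Since $\tau$ contains a lattice point, $V_{\Delta_\tau}$ is the orbit closure attached to $\tau$. Thus $X_{\Delta_\tau}$ is the corresponding stratum of $X'$, and $\omega_{\Delta_\tau}$ is the restriction to it of the log de Rham complex of $\mathfrak D'/S$.

Fix $F$. The groups $E_2^F(\omega_\sigma)$ and their restriction maps define a sheaf $\mathcal G$ on the topological space $\Pi$, which is constant on the relative interior of each face. The groups $E_2^F(\omega_{\Delta_\tau})$ define a sheaf $\mathcal G'$ on the same space. By (5.2), the pull-back $\mathcal G\to\mathcal G'$ is an isomorphism on every stalk.

Filter $E_1^F(C(X/S,E))$ by the Čech degree. This gives a spectral sequence converging to $E_2^F(C(X/S,E))$. Its second page is the cohomology of the Čech complex $I\mapsto E_2^F(\omega_I)$. This is the Čech complex of $\mathcal G$ for the covering of $\Pi$ by the open stars of its vertices.

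A nonempty intersection of these stars is the open star of a face. On such a star, $\mathcal G$ has no higher cohomology, and its sections are its stalk along that face. Hence the second page is $H^*(\Pi,\mathcal G)$. In the same way the second page for $X'$ is $H^*(\Pi,\mathcal G')$.

To each vertex of $\Pi'$, assign a vertex of the smallest face of $\Pi$ containing it. This is a refinement map both for the strata and for the open stars. It therefore induces the isomorphism $H^*(\Pi,\mathcal G)\simeq H^*(\Pi,\mathcal G')$ on the second pages. The theorem follows. ∎

## 6. Weight filtrations of saturated log smooth schemes

In this section we prove (1.4). We fix a generator $t$ of $M_S$, and write $X_e$ for the base change of $X$ to $S_e$. A *modification* is a finite composite of log blow-ups. Modifications are monomorphisms and are stable under base change.

If $X$ is saturated over $S_0$, then $X_e$ has the same underlying scheme and the same log de Rham complexes as $X$. If $X$ is simple, then $C(X_e/S_e,E)=C(X/S,E)$ as filtered complexes.

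**Lemma 6.1.** *If $\pi\colon X'\to X$ is a modification of a log smooth $X/S_0$, then $Ru_{X/S*}(E)\simeq R\pi_*Ru_{X'/S*}(E)$.*

*Proof.* It suffices to treat one log blow-up, locally on $X$. A lift of it is a base change of a toric modification $U'\to U$ over $\mathbb Z$, for which $R\pi_*\mathcal O_{U'}=\mathcal O_U$. Both $U$ and $U'$ are flat over $\mathbb Z[t]$, and the lift of $X$ is smooth over $U\times_{\mathbb Z[t]}\mathring S$. So the equality survives the base change. Logarithmic forms pull back isomorphically, and the projection formula finishes the proof. ∎

We use two combinatorial theorems.

- **(R)** Every quasi-compact fs log scheme has a modification on which the stalks of $\overline M$ are free. This is the functorial resolution of cones ([Ni, §5], [IT, §3]).
- **(SS)** Let $\Sigma$ be a finite fan, and let $t$ be an integral linear form which is nonnegative and not identically zero on $\Sigma$. For some $e\ge1$, there is a projective subdivision of $\Sigma$ which is regular for the lattice $\{n\mid n(t)\in e\mathbb Z\}$ and whose primitive ray generators satisfy $n(t)\in\{0,e\}$ ([KKMS, Ch. III]; see [ALT, (2.7)] for the case where $t$ vanishes on some rays).

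**Lemma 6.2.** *Let $X/S_0$ be log smooth.*

1. *Some modification of $X$ has a frame.*
2. *Suppose that $X$ has a frame, and let $Y\to X$ be a modification. Then, for some $e$, there is a unimodular subdivision of $e\Pi$ such that the associated morphism $X'\to X_e$ is a log blow-up and factors through $Y_e$.*

*Proof.* (1) (Cf. [ACMW, §4].) Apply (R), and then take the barycentric subdivision. The rays of each cone now carry distinct labels in some set $\{1,\dots,r\}$, namely the dimensions of the cones of which they are the barycenters. This gives a homomorphism $\mathbb N^r\to\Gamma(X,\overline M_X)$ which locally lifts to a chart. The coefficient of $t$ at the $i$-th generator is locally constant on the support of that generator. Split each label according to the value of this coefficient. Then $t$ lifts to the monoid.

(2) Write $Y=Y_m\to\cdots\to Y_0=X$ as a sequence of log blow-ups. Suppose that a projective subdivision $\Sigma$ of ${\rm Hom}(Q,\mathbb R_{\ge0})$ gives a modification $X^\Sigma$ which maps to $Y_i$. By quasi-compactness, the inverse image on $X^\Sigma$ of the next center is locally generated by elements of one finite subset of $Q^{\rm gp}$. Cut $\Sigma$ by the hyperplanes on which two of these elements agree. The ideal becomes locally principal, so the new modification maps to $Y_{i+1}$. After $m$ steps, apply (SS). A projective subdivision of a cone defines a log blow-up. ∎

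Let $X/S_0$ be log smooth and saturated. A *model* of $X$ is a pair $(e,X')$, where $X'\to X_e$ is a modification and $X'$ is simple over $S_e$. A model $(e',X'')$ *dominates* $(e,X')$ if $e$ divides $e'$ and $X''\to X_e$ factors through $X'$. Such a factorization is unique.

Models exist by (6.2). Any two are dominated by a third. Indeed, we may assume that they have the same $e$, and we apply (6.2) (2) to their fiber product over $X_e$, which is a modification of each.

**Proposition 6.3.** *If a model $X''$ dominates a model $X'$, then $(C(X'),P)\to(C(X''),P)$ is a weight equivalence on $X$.*

*Proof.* Call a domination *toric* if it is a ramified base change followed by a unimodular subdivision. The toric case is (5.1). In general, $X''$ is a modification of a ramified base change of $X'$. Applying (6.2) (2) twice, we obtain dominations
$$X^{(4)}\to X^{(3)}\to X''\to X'$$
such that $X^{(3)}\to X'$ and $X^{(4)}\to X''$ are toric. Now use (3.2) (3) and (2.1.1). ∎

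*Proof of (1.4).* Define $(C(X/S,E),P)$ as the derived direct image of $(C(X'/S_e,E),P)$ for a model $(e,X')$. Its underlying complex is $Ru_{X/S*}(E)$ by (3.2) (1) and (6.1). By (6.3) it is unique up to weight equivalence. Hence the filtration induced on cohomology as in (1.0.1) is independent of the model.

By (3.0.1) and (3.1.1), ${\rm gr}^P_kC$ is a sum of complexes $\Omega_Z[-k-2m]$. Here $Z$ is a stratum of $X'$, $m\ge0$ is the Čech degree, and $k+m\ge0$ is the number of residues. So $E_1^{-k,q+k}$ is a sum of terms
$$R^{q-k-2m}f_{Z/\mathring S*}(E)(-k-m).\tag{6.3.1}$$
These vanish unless $|k|\le q$. Therefore $P_{-1}=0$ and $P_{2q}=R^qf_{X/S*}(E)$.

(1) An SNCL scheme is a model of itself. Apply (4.2.1).

(2) Let $g\colon Y\to X$ lie over $S'\to S$. Locally $t$ maps to $wt'^c$, where $w$ is a unit and $c\ge1$. Choose a model $(e,X')$ of $X$. Finite free extensions of $\mathring S'$ are compatible with PD-structures, with cohomology and with $P$. So we may assume that $w$ has an $e$-th root.

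Then $S'\to S$ lifts to $S'_e\to S_e$. The inverse image of $X'$ is a modification of $Y_e$. By (6.2), some model of $Y$ maps to it. Apply (3.2) (3).

Taking for $g$ the identity, with two different generators, we see that $P$ is independent of $t$. It therefore glues over an arbitrary family of log points.

(3) This follows from (3.2) (2).

(4) A model of $X_e$ or of $X'$ is also a model of $X$.

(5) A product of models with the same $e$ is a model of the product. Apply (3.2) (4).

(6) Frobenius preserves every stratum of $X'$, and acts on (6.3.1) with the indicated twist. The strata are proper and smooth, so their $j$-th crystalline cohomology is pure of weight $j$ ([KM], [CL]). Hence (6.3.1) is pure of weight $q+k$. ∎

If $X$ is vertical, the models constructed in (6.2) are SNCL schemes. In that case properties (1) and (4) determine $P$ uniquely.

## 7. Integral filtered Poincaré duality

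In this section we prove (1.5). We may assume that $X$ is an SNCL scheme, and we use the notation of §4.

For a proper smooth $Z/\kappa$ of pure dimension, Berthelot's trace ${\rm Tr}_Z\colon H^{\rm top}_{\rm crys}(Z/W_n)\to W_n$ gives a perfect pairing and commutes with Gysin maps ([B, VII]). The boundary of a residue sequence is the Gysin map up to sign. We omit "crys" and $W_n$ from the notation.

*The top degree.* For any $i_0\in I$, we have $\omega_I=\Omega_{X_I}(\Lambda\setminus\{i_0\})$. Thus $E_1(C)$ is a sum of groups $\xi_I\epsilon_JH^*(X_{I\cup J})$ with $i_0\notin J$. Such a summand lies in ${\rm gr}_k$ for $k=|J|-|I|+1$.

Set $a:=|J\setminus I|$. Then $a\ge\max(k,0)$. Since $\dim X_{I\cup J}=d+1-|I|-a$, the summand lives in total degrees
$$q\le2d+k-2a\le2d-|k|.$$
Total degree $2d$ occurs only for $J=I\setminus\{i_0\}$. Hence
$$E_1^{0,2d}(C)=\bigoplus_IH^{\rm top}(X_I),\qquad H^{2d}=E_2^{0,2d},\qquad P_{2d-1}H^{2d}=0.\tag{7.0.1}$$

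*The trace.* The group $E_2^{0,2d}(A)$ is the cokernel of the difference of Gysin maps
$$\bigoplus_{i<j}H^{\rm top}(X_{\{i,j\}})\to\bigoplus_iH^{\rm top}(X_i).$$
As in [N2, §16], $\sum_i{\rm Tr}_{X_i}$ therefore defines ${\rm Tr}\colon H^{2d}\to W_n$.

We claim that ${\rm Tr}$ is $\pm{\rm Tr}_{X_I}$ on each summand in (7.0.1). For $|I|=1$ this follows from $\phi(v^{-1}\epsilon_i\alpha)=\xi_i\alpha$. For $i\notin I$, consider the summand $H^{\rm top}(X_{I\cup\{i\}})$ of $E_1^{-1,2d}(C)$ given by $J=(I\setminus\{i_0\})\cup\{i\}$. The differential $d_1$ maps it to $H^{\rm top}(X_I)\oplus H^{\rm top}(X_{I\cup\{i\}})$ by $(\pm{\rm Gysin},\pm{\rm id})$. Its other components vanish for dimension reasons. The claim follows by induction on $|I|$.

*The pairing on $E_1(A)$.* Set $\langle x,y\rangle:={\rm Tr}(\phi(x)\cup\phi(y))$. By (4.1.1), for $\alpha\in H^*(X_K)$ and $0\le j<|K|$ we have
$$\phi(v^{-j-1}\epsilon_K\alpha)=\sum_{I\subset K,\ |I|=j+1}\pm\,\xi_I\epsilon_{K\setminus I}\,\alpha.$$
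Take a second class $v^{-j'-1}\epsilon_{K'}\beta$ such that the product lies in $E_1^{0,2d}(C)$. The product is a sum of terms
$$\pm\,\xi_{I\cup I'}\,\epsilon_{K\setminus I}\,\epsilon_{K'\setminus I'}\,(\alpha\beta)|_{X_{K\cup K'}}$$
with $\max I=\min I'=:i_0$. By the description of the top degree, such a term vanishes unless
$$(K\setminus I)\sqcup(K'\setminus I')=(I\cup I')\setminus\{i_0\}.$$
This forces $K=K'=I\cup I'$ and $j+j'=|K|-1$. In that case there is exactly one term, in which $I$ consists of the first $j+1$ elements of $K$. Its trace is $\pm{\rm Tr}_{X_K}(\alpha\beta)$. So the pairing on $E_1(A)$ is a sum of Poincaré pairings of strata, and it is perfect.

*Conclusion.* The spectral sequence of $C$ is multiplicative, and $\phi$ is a morphism of spectral sequences. Hence every differential $d_r$ of $E_r(A)$ is adjoint to $\pm d_r$. Since $W_n$ is self-injective, the perfectness passes from $E_r$ to $E_{r+1}$. Thus the pairings
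$${\rm gr}^P_kH^q\times{\rm gr}^P_{2d-k}H^{2d-q}\to W_n$$
are perfect. By (1.0.2) and (7.0.1), $P_kH^q$ annihilates $P_{2d-k-1}H^{2d-q}$. Induction on $k$ now shows that
$$P_kH^q\times\big(H^{2d-q}/P_{2d-k-1}H^{2d-q}\big)\to W_n$$
is perfect. This proves (1.5). ∎
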